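# Primitivity of full C\*-algebras: ℓ²-Betti numbers, free products and trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a countable group with positive first ℓ²-Betti number has a primitive full C\*-algebra if and only if it has no nontrivial finite normal subgroup. We also prove that every full free product of two nontrivial separable unital C\*-algebras, other than $\mathbb C^2*\mathbb C^2$, is primitive. The method for free products extends to many groups acting on trees and to maximal tensor products. In particular, $C^*(\mathbb F_2\times\mathbb F_2)$ is primitive. This answers two questions of Bédos and Omland.

## 1. Introduction

A C\*-algebra is *primitive* if it has a faithful irreducible representation. It is *prime* if any two nonzero closed ideals have nonzero product. By a theorem of Dixmier, the two notions agree for separable algebras.

Which countable groups $G$ have a primitive full C\*-algebra $C^*(G)$? It is necessary that $G$ be ICC, meaning that all its nontrivial conjugacy classes are infinite. For amenable groups this is also sufficient [Mu]. It is not sufficient in general, since no nontrivial group with property (T) has a primitive full C\*-algebra [BO1]. De la Harpe [Ha, Problem 25] asked for more nonamenable examples.

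**Previous results.** Primitivity was proved for:

- nonabelian free groups, by Yoshizawa [Yo] and Choi [Ch];
- certain free products having $\mathbb Z$ as a free factor, by Khatthou (see [BO1]) and Murphy [Mu];
- free products of two nontrivial amenable groups other than $\mathbb Z/2*\mathbb Z/2$, by Bédos and Omland [BO1, BO2], with a twisted version in [Om];
- full free products of two nontrivial separable unital *residually finite dimensional* C\*-algebras other than $\mathbb C^2*\mathbb C^2$, by Dykema and Torres-Ayala [DT];
- certain amalgams of finite dimensional C\*-algebras, by Torres-Ayala [TA].

Bédos and Omland [BO1] asked whether primitivity holds for every nontrivial free product of countable groups other than $\mathbb Z/2*\mathbb Z/2$. They also asked about $\mathbb F\times\mathbb F$, for $\mathbb F$ nonabelian free, and observed that a positive solution of Connes' embedding problem would give primitivity in that case. Connes' problem has since been solved negatively [JNVWY]. To my knowledge, both questions have remained open.

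**New results.** The first theorem assumes neither a splitting of the group nor an approximation property.

**Theorem A.** *Let $G$ be a countable group with $\beta_1^{(2)}(G)>0$. Then $C^*(G)$ is a finite direct sum of primitive antiliminal C\*-algebras, and the number of summands is the number of finite conjugacy classes of $G$. In particular, $C^*(G)$ is primitive if and only if $G$ has no nontrivial finite normal subgroup.*

This applies to hyperbolic surface groups, nonabelian limit groups and groups of deficiency at least two. It also applies to some finitely generated torsion groups [Os1] and simple groups [OT].

**Theorem B.** *Let $A_1,A_2$ be unital C\*-algebras with $\dim A_1\ge2$ and $\dim A_2\ge3$. The unital full free product $A_1*A_2$ is prime and antiliminal. If it is separable, it is primitive.*

The algebra $\mathbb C^2*\mathbb C^2$ has nontrivial centre, so this settles the problem for separable free products. Separability is needed for primitivity (Remark 5.2).

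An action on a tree is of *general type* if it has two hyperbolic elements with no common fixed end. Trees need not be locally finite.

**Theorem C.** *Let $G$ be a countable group and $N$ a normal subgroup with $G/N$ amenable. Suppose that:*

1. *every $k\in G\setminus\{1\}$ has infinitely many $N$-conjugates;*
2. *$N$ has a minimal action of general type on a simplicial tree, in which some segment has finite pointwise stabilizer.*

*Then $C^*(G)$ is primitive and antiliminal.*

**Theorem D.** *Every finite maximal tensor product of algebras from Theorems B and C is prime and antiliminal. In particular, $C^*(\mathbb F_m\times\mathbb F_n)$ is primitive for $2\le m,n\le\infty$.*

**Corollary E.** *For $G$ in any of the following classes, $C^*(G)$ is primitive if and only if $G$ is ICC:*

1. *finitely generated right-angled Artin groups and finitely generated Coxeter groups;*
2. *hyperbolic groups acting properly and cocompactly on a CAT(0) cube complex;*
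3. *fundamental groups of closed 3-manifolds.*

In a unital prime antiliminal C\*-algebra, the pure states are weak\* dense in the state space [Di, 11.2.4]. So Yoshizawa's density theorem for free groups extends to the algebras of Theorems B–D, and to the ICC groups of Theorem A.

The proof of Theorem A uses Schoenberg multipliers that depend on a point of a Gaussian probability space. Theorems B–D follow from a "switching property" introduced in Section 4. As in [DT], we perturb a representation by conjugating one free factor by a unitary close to $1$. The unitaries in Section 5 are of the kind used by Avitzour [Av], and the first deformation in Section 6 is modelled on that of Pytlik and Szwarc [PS].

## 2. Two elementary facts

Ideals are closed and two-sided, and "ucp" means unital completely positive.

**Lemma 2.1.** *Let $\Phi_i:A\to B(H)$ be a net of ucp maps converging pointwise in norm to a representation $\pi$. For $a,a'\in A$ and every bounded net $(y_i)$ in $A$,*
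$$\|\Phi_i(ay_ia')-\pi(a)\Phi_i(y_i)\pi(a')\|\to0 .$$

*Proof.* Stinespring's theorem gives
$$\|\Phi_i(ay)-\Phi_i(a)\Phi_i(y)\|\le\|\Phi_i(aa^*)-\Phi_i(a)\Phi_i(a)^*\|^{1/2}\|y\|.$$
The first factor on the right tends to $0$. Argue in the same way on the other side. ∎

A prime C\*-algebra $A$ that is not antiliminal has a nonzero commutative hereditary subalgebra. That subalgebra is prime, hence one-dimensional. So $A$ contains a *minimal projection*, that is, a projection $e\ne0$ with $eAe=\mathbb Ce$.

## 3. Proof of Theorem A

Assume $\beta_1^{(2)}(G)>0$. By Cheeger–Gromov [CG], $G$ is nonamenable and has no infinite amenable normal subgroup. The union $K$ of the finite conjugacy classes is an amenable normal subgroup. Hence it is finite, and it is the largest finite normal subgroup.

Let $\mathcal L$ be the group von Neumann algebra, with trace $\tau$ and canonical unitaries $u_g$. We identify $L^2(\mathcal L)$ with $\ell^2G$. A *cocycle* is a map $b:G\to\ell^2G$ with $b(gh)=b(g)+u_gb(h)$. A cocycle is bounded in $\|\cdot\|_2$ exactly when it is a coboundary. By [PT, Theorem 2.2], an unbounded cocycle exists.

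### 3.1. Small cocycles that take a large projection as a value

**Lemma 3.1.** *There are $\theta>0$, cocycles $b_n:G\to\mathcal L$ and elements $g_n\in G$ such that:*

- *$\|b_n(g)\|\to0$ in operator norm for every $g\in G$;*
- *$q_n:=b_n(g_n)$ is a projection with $\tau(q_n)\ge\theta$.*

*Proof.* Let $b$ be a cocycle that is not a coboundary. We first cut it down, as in [PT]. Taking infima of spectral projections of the countably many operators $|b(g)|$, we find projections $e_m\in\mathcal L$ with $\tau(e_m)\to1$ and $b(g)e_m\in\mathcal L$ for all $g$. The cocycles $b(\cdot)e_m$ converge pointwise to $b$ in $\ell^2G$. The regular representation has a spectral gap, so coboundaries are closed under pointwise limits. We may therefore assume that $b$ takes values in $\mathcal L$.

Choose a symmetric probability measure $\mu$ on $G$ with full support and $\sum_s\mu(s)\|b(s)\|^4<\infty$. By Kesten's theorem, $P=\sum_s\mu(s)u_s$ has norm less than $1$. Put $x=(1-P)^{-1}\sum_s\mu(s)b(s)$, and replace $b(g)$ by $b(g)+(u_g-1)x$. The fourth moment remains finite, and now
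$$\sum_s\mu(s)b(s)=0,\qquad c:=\sum_s\mu(s)\|b(s)\|_2^2>0 .$$

Let $s_1,s_2,\dots$ be independent with law $\mu$, and put $B_n=b(s_1\cdots s_n)$. The increment
$$D=B_{n+1}-B_n=u_{s_1\cdots s_n}b(s_{n+1})$$
has conditional mean zero, and $\|D\|$ is independent of $B_n$. Thus $\mathbb E\|B_n\|_2^2=cn$. In the expansion of $\|B_n+D\|_4^4$, the terms linear in $D$ or $D^*$ have mean zero. Hölder's inequality gives
$$\mathbb E\|B_{n+1}\|_4^4\le\mathbb E\|B_n\|_4^4+\mathbb E\big(6\|B_n\|_2^2\|D\|^2+4\|B_n\|_2\|D\|^3+\|D\|^4\big).$$
Hence $\mathbb E\|B_n\|_4^4\le Cn^2$ for a constant $C$.

Let $Q_n=1_{[cn/2,\infty)}(B_nB_n^*)$. By Cauchy–Schwarz,
$$cn/2\le\mathbb E\,\tau(Q_nB_nB_n^*)\le(\mathbb E\,\tau(Q_n))^{1/2}(Cn^2)^{1/2}.$$
So for some $g_n\in G$, the projection $q_n=1_{[cn/2,\infty)}(b(g_n)b(g_n)^*)$ has trace at least $\theta:=c^2/(4C)$.

Let $f_n(y)=1/y$ for $y\ge cn/2$ and $f_n(y)=0$ otherwise. Put $m_n=b(g_n)^*f_n(b(g_n)b(g_n)^*)$. Then $\|m_n\|^2\le2/(cn)$ and $b(g_n)m_n=q_n$. Take $b_n=b(\cdot)m_n$. ∎

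### 3.2. Every ideal carries a state that is uniformly small off $K$

The centre $Z$ of $\mathbb CG$ is spanned by the sums over finite conjugacy classes, so it lies in $\mathbb CK$. We have $C^*(G)=\bigoplus_p pC^*(G)$, where $p$ runs over the minimal projections of $Z$. Fix such a $p$.

Conjugation by $G$ acts on $\mathbb CK$ through a finite group, with fixed algebra $Z$. Hence $\mathbb CK$ has exactly one $G$-invariant state $\chi$ with $\chi(p)=1$.

For an ideal $I$, let $z_I\in C^*(G)^{**}$ be its central support. A state $\phi$ *lives on $I$* if $\phi(z_I)=1$. The function $\phi\mapsto\phi(z_I)=\|\phi|_I\|$ is affine, conjugation invariant and weak\* lower semicontinuous.

**Lemma 3.2.** *Let $I\subset pC^*(G)$ be a nonzero ideal and $\varepsilon>0$. There is a state $\phi$ living on $I$ with $\phi|_{\mathbb CK}=\chi$ and $|\phi(k)|\le\varepsilon$ for all $k\in G\setminus K$.*

*Proof.* Fix $\delta\in(0,1)$ and $m\in\mathbb N$ with $3\delta+2/m\le\varepsilon$. Take a state $\phi_0$ living on $I$ and an unbounded cocycle $b$. By Schoenberg's theorem,
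$$\phi_1(k)=e^{-t\|b(k)\|_2^2}\phi_0(k)$$
defines a state. For small $t>0$ we have $\phi_1(z_I)>1-\delta$. Fix such a $t$, and choose $R>0$ with $e^{-tR^2}\le\delta$.

Choose $h_1,\dots,h_m$ such that $v_{ij}=b(h_i)-b(h_j)$ has norm at least $2R$ whenever $i\ne j$. We have
$$\|b(h^{-1}kh)\|_2=\|b(k)+(u_k-1)b(h)\|_2 .$$
If this is at most $R$ for both $h=h_i$ and $h=h_j$, then $\|(u_k-1)v_{ij}\|_2\le2R$. For $i\neq j$ that happens for only finitely many $k$, because $\|(u_k-1)v_{ij}\|_2\to\sqrt2\|v_{ij}\|_2$ as $k\to\infty$. So the state
$$\phi_2(k)=\frac1m\sum_i\phi_1(h_i^{-1}kh_i)$$
satisfies $|\phi_2|\le\delta+1/m$ outside a finite set $F$.

Every element of $F\setminus K$ has infinite conjugacy class. By Neumann's separation lemma, there are $l_1,\dots,l_m$ for which the sets $l_i(F\setminus K)l_i^{-1}$ are pairwise disjoint. The state $\phi_3(k)=\frac1m\sum_i\phi_2(l_i^{-1}kl_i)$ then satisfies $|\phi_3|\le\delta+2/m$ off $K$. We still have $\phi_3(z_I)>1-\delta$.

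The state $\phi_3(z_I\,\cdot)/\phi_3(z_I)$ lives on $I$ and is within $2\delta$ of $\phi_3$ in norm. Average its conjugates over coset representatives of the finite index normal subgroup $C_G(K)$. The resulting state is $G$-invariant on $\mathbb CK$ and has value $1$ at $p$, so it restricts to $\chi$. It satisfies the required bound. ∎

### 3.3. Linking two ideals

**Proposition 3.3.** *Let $I_1,I_2\subset pC^*(G)$ be nonzero ideals. There are $a_j\in I_j$ such that $\{a_2ga_1:g\in G\}$ is not relatively compact in norm.*

*Proof.* Take $\theta,b_n,g_n,q_n$ from Lemma 3.1. Take states $\phi_j$ living on $I_j$ from Lemma 3.2, with $\varepsilon=\theta/2$.

**Step 1: a Gaussian model.** Apply the Gaussian construction [BHV, A.7] to the GNS representation of $\phi_j$, regarded as an orthogonal representation. This gives a probability measure preserving action $G\curvearrowright Y_j$ and real Gaussian variables $s(\xi)$. The map $\xi\mapsto(s(\xi)-i\,s(i\xi))/\sqrt2$ is an equivariant complex linear isometry into $L^2(Y_j)$. Let $f_j$ be the image of the cyclic vector. Then $\int f_j=0$ and $\|f_j\|_4^4=2$.

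Let $U$ be the Koopman representation on $L^2(Y)$, where $Y=Y_1\times Y_2$. Then
$$f_j\in\overline{U(I_j)L^2(Y)},\qquad\langle U(a)f_1,f_2\rangle=0\quad\text{for all }a\in C^*(G).\tag{1}$$
Put $w_n=(U_{g_n}f_1)\overline{f_2}$. By independence, $\int w_n=0$, $\|w_n\|_2=1$, $\|w_n\|_4=\sqrt2$, and
$$\langle U_kw_n,w_n\rangle=\phi_1(g_n^{-1}kg_n)\overline{\phi_2(k)} .$$
For $k\in K$ this equals $|\chi(k)|^2\ge0$. For $k\notin K$ its modulus is at most $\theta^2/4$.

**Step 2: a lower bound in the crossed product.** Let $M=L^\infty(Y)\rtimes G\supset\mathcal L$, with trace $\tau$ and conditional expectation $E:M\to L^\infty(Y)$. Write $q_n=\sum_kq_n(k)u_k$. Then $q_n(1)\ge\theta$ and $\sum_k|q_n(k)|^2\le1$. In $L^2(M)$,
$$q_nw_n=\sum_kq_n(k)(U_kw_n)u_k,\qquad w_nq_n=\sum_kq_n(k)w_nu_k .$$
Consequently
$$\|q_nw_nq_n\|_2^2=\langle q_nw_n,w_nq_n\rangle=\sum_k|q_n(k)|^2\langle U_kw_n,w_n\rangle\ge\tfrac34\theta^2 .$$

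We also have $\|q_nw_nq_n\|_4\le\sqrt2$. Hölder's inequality $\|y\|_2\le\|y\|_1^{1/3}\|y\|_4^{2/3}$ therefore gives $\eta>0$, independent of $n$, with $\|q_nw_nq_n\|_1\ge4\eta$.

Every contraction in $M$ has the form $\sum_{l=0}^3 i^l y_l$ with $0\le y_l\le1$. So there is $x_n\in M$ with $0\le x_n\le1$ and $|\tau(x_nq_nw_nq_n)|\ge\eta$. The function $h_n=E(q_nx_nq_n)$ then satisfies
$$0\le h_n\le1,\qquad\Big|\int h_nw_n\Big|\ge\eta .\tag{2}$$

**Step 3: a deformation of $U$.** Define
$$\psi_n(g)=E\big(b_n(g)x_nb_n(g)^*\big)\in L^\infty(Y),\qquad\Phi_n(g)=e^{-\eta\psi_n(g)}U_g\in B(L^2(Y)).$$
We claim that $\Phi_n$ is positive definite.

Since $E$ is completely positive and $G$ is countable, the kernel $(g,h)\mapsto E(b_n(g)x_nb_n(h)^*)(y)$ is positive semidefinite for almost every $y$. Hence
$$d(g,h):=E\big((b_n(h)-b_n(g))\,x_n\,(b_n(h)-b_n(g))^*\big)$$
is almost everywhere a squared Hilbert space distance. By Schoenberg's theorem, $e^{-\eta d(g,h)}$ is almost everywhere a positive semidefinite kernel. The cocycle identity gives $d(g,h)=U_g(\psi_n(g^{-1}h))$. So for any finitely supported family $(\zeta_g)$ in $L^2(Y)$,
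$$\sum_{g,h}\langle\Phi_n(g^{-1}h)\zeta_h,\zeta_g\rangle=\int\sum_{g,h}e^{-\eta d(g,h)}\,(U_h\zeta_h)\overline{(U_g\zeta_g)}\ge0 .$$
This proves the claim.

As $\Phi_n(1)=1$, the function $\Phi_n$ extends to a ucp map on $C^*(G)$. Since $\|\psi_n(g)\|_\infty\le\|b_n(g)\|^2\to0$, we have $\Phi_n\to U$ pointwise in norm.

On the other hand, $\psi_n(g_n)=h_n$. Use (2), the identity $\int w_n=0$, and the bound $|e^{-y}-1+y|\le y^2/2$ for $y\ge0$. They give
$$|\langle\Phi_n(g_n)f_1,f_2\rangle|=\Big|\int e^{-\eta h_n}w_n\Big|\ge\eta^2/2 .\tag{3}$$

**Step 4: conclusion.** Suppose that $a_2Ga_1$ is relatively compact for all $a_j\in I_j$. Contractions that converge pointwise converge uniformly on compact sets, so
$$\|\Phi_n(a_2g_na_1)-U(a_2g_na_1)\|\to0.$$
By Lemma 2.1 and (1),
$$\langle\Phi_n(g_n)U(a_1)f_1,\,U(a_2)^*f_2\rangle\to0 .$$
Taking $a_j$ from an approximate unit of $I_j$, we can make $U(a_1)f_1$ and $U(a_2)^*f_2$ arbitrarily close to $f_1$ and $f_2$. This contradicts (3). ∎

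**Proof of Theorem A.** Proposition 3.3 gives $I_2I_1\ne0$. So $A=pC^*(G)$ is prime, and therefore primitive.

Suppose $A$ had a minimal projection $e$. Then $a_2Aa_1$ would be finite dimensional for $a_1,a_2\in\operatorname{span}AeA$. By approximation, $a_2Ga_1$ would be relatively compact for all $a_1,a_2$ in the ideal generated by $e$. This contradicts Proposition 3.3, so $A$ is antiliminal.

The number of summands is $\dim Z$, which is the number of finite conjugacy classes. It equals $1$ exactly when $K$ is trivial. ∎

## 4. The switching property

**Definition.** A unital C\*-algebra $A$ has the *switching property* if the following holds. Let $M\subset B(H)$ be a von Neumann algebra, $\pi_1,\pi_2:A\to M$ unital \*-homomorphisms, $F\subset A$ a finite set, and $\varepsilon>0$. Then there are a ucp map $\Phi:A\to M$ and a unitary $v\in A$ with
$$\|\Phi(a)-\pi_1(a)\|<\varepsilon,\qquad\|\Phi(v^*av)-\pi_2(a)\|<\varepsilon\qquad(a\in F).$$

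**Proposition 4.1.** *If $A_1,\dots,A_r$ have the switching property, then $B=A_1\otimes_{\max}\dots\otimes_{\max}A_r$ is prime. It is antiliminal unless $B=\mathbb C$.*

*Proof.* Represent $B$ faithfully on a Hilbert space $H$. The von Neumann algebras $M_l=A_l''\mathbin{\bar\otimes}A_l''\subset B(H\otimes H)$ commute with each other. Apply the switching property of $A_l$ to the homomorphisms $a\mapsto a\otimes1$ and $a\mapsto1\otimes a$ into $M_l$.

The resulting ucp maps have commuting ranges, so their product is a ucp map on $B$ [BrO, Theorem 3.5.3]. Multiply the corresponding unitaries as well. We obtain nets of ucp maps $\Phi_i:B\to B(H\otimes H)$ and unitaries $v_i\in B$ with
$$\Phi_i(x)\to x\otimes1,\qquad\Phi_i(v_i^*xv_i)\to1\otimes x$$
in norm. This holds first for elementary tensors, and then for all $x\in B$.

By Lemma 2.1, $\Phi_i(xv_i^*yv_i)\to x\otimes y$. So $xBy\ne0$ whenever $x,y\neq0$, and $B$ is prime.

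If $e$ is a minimal projection, then $ev_i^*yv_ie\in\mathbb Ce$. Applying $\Phi_i$ and passing to the limit gives $e\otimes y\in\mathbb C(e\otimes1)$ for every $y$. Hence $B=\mathbb C$. ∎

Theorems B, C and D now reduce to proving the switching property for the algebras in Theorems B and C.

Given $M,\pi_1,\pi_2$, we will construct:

- a unital representation $\sigma:A\to M\mathbin{\bar\otimes}B(\mathcal K)$;
- isometries $V_j:H\to H\otimes\mathcal K$ of the form $\xi\mapsto\xi\otimes\kappa_j$;
- a unitary $v\in A$.

These will make the quantities
$$\|V_j^*\sigma(a)V_j-\pi_j(a)\|\quad(a\in F,\ j=1,2)\qquad\text{and}\qquad\|\sigma(v)V_1-V_2\|\tag{4}$$
as small as we wish. Then $\Phi=V_1^*\sigma(\cdot)V_1$ is as required. It suffices to take $F$ from a set with dense linear span.

Every operator constructed below intertwines the natural actions of $M'$. So the condition on the range of $\sigma$ will hold automatically.

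## 5. Free products

**Proposition 5.1.** *If $\dim A_1\ge2$ and $\dim A_2\ge3$, then $A=A_1*A_2$ has the switching property.*

*Proof.* **Step 1: three unitaries.** There are states $\omega_i$ on $A_i$, and unitaries $s\in A_1$ and $r,t\in A_2$, with
$$\omega_1(s)=\omega_2(r)=\omega_2(t)=\omega_2(t^*r)=\omega_2(tr^*)=0 .$$
Indeed, suppose that a self-adjoint element has at least $d$ points in its spectrum. Functional calculus then gives a unitary $z$ whose spectrum contains the $d$-th roots of unity, and a state vanishing on $z,\dots,z^{d-1}$. Use $d=2$ for $A_1$. If possible, use $d=3$ for $A_2$, with $r=z$ and $t=z^2$. If that is not possible, then $A_2=M_2$, and we use the trace and two Pauli matrices.

Let $(\lambda,\mathcal F,\Omega)$ be the reduced free product of the two GNS representations. For a word $w$, write $\hat w=\lambda(w)\Omega$. As $w$ runs over the words alternating between $\{s\}$ and $\{r,t\}$, including the empty word, the vectors $\hat w$ are orthonormal. The same holds for $\{s^*\}$ and $\{r^*,t^*\}$.

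For a representation $\rho$ of $A$ and a unitary $u$, write $\rho_u=\rho|_{A_1}*(\operatorname{Ad}u\circ\rho|_{A_2})$. If $a$ is a product of contractions from $A_1$ and $A_2$, with $d$ of them from $A_2$, then
$$\|\rho_u(a)-\rho(a)\|\le2d\,\|u-1\|.\tag{5}$$

**Step 2: moving vectors into $H\otimes\mathcal F$.** Put
$$\mathcal H=\mathcal H_1\oplus\mathcal H_2,\qquad\mathcal H_j=H\oplus(H\otimes\mathcal F),\qquad\rho=\bigoplus_{j=1,2}\big(\pi_j\oplus(1\otimes\lambda)\big).$$
Let $V_j:H\to\mathcal H_j$ be the inclusion of the first summand, and let $W_j\xi=\xi\otimes\Omega\in\mathcal H_j$. For a small $\alpha>0$, set
$$R=\exp\Big(\alpha\sum_j(W_jV_j^*-V_jW_j^*)\Big),\qquad\gamma=\rho_R .$$
The unitary $R$ is the identity on both copies of $H\otimes\Omega^\perp$.

Let $\mathcal W\subset\mathcal H_1$ be the closed span of the spaces $H\otimes\hat w$, where $w$ alternates between $s$ and $r$ and has leftmost letter $s$. The operator $\gamma(sr)=\rho(s)R\rho(r)R^*$ maps $\mathcal W$ into itself. A direct computation gives
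$$\gamma(sr)V_1\xi=\cos^2\alpha\;V_1\pi_1(sr)\xi+\cos\alpha\sin\alpha\;\pi_1(r)\xi\otimes\hat s-\sin\alpha\;\xi\otimes\widehat{sr}.$$
Put $p=(sr)^L$ and $\delta=\cos^{2L}\alpha$. Iterating,
$$\gamma(p)V_1=\delta V_1\pi_1(p)+\sqrt{1-\delta^2}\,X$$
for an isometry $X:H\to\mathcal W$.

Put $p'=(s^*r^*)^L$. The same argument gives an isometry $Y:H\to\mathcal H_2$, supported on words that alternate between $s^*$ and $r^*$ and have leftmost letter $s^*$. We obtain
$$\|\gamma(p)V_1-X\|\le2\delta,\qquad\|\gamma(p')V_2-Y\|\le2\delta .\tag{6}$$

**Step 3: rotating $X$ slowly into $Y$.** Write $m=t(sr)^\ell st=x_n\cdots x_1$, where $n=2\ell+3$. The letter $t$ occurs only as $x_1$ and $x_n$. For $1\le i\le n-1$, put
$$X_i=\gamma(x_i\cdots x_1)X,\qquad Y_i=\gamma(x_{i+1}^*\cdots x_n^*)Y .$$
The isometry $X_i$ is supported in $\mathcal H_1$, on words whose only $t$ is in position $i$ from the left. The isometry $Y_i$ is supported in $\mathcal H_2$, on words whose only $t^*$ is in position $n-i$. So these $2(n-1)$ isometries have mutually orthogonal ranges.

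Set
$$\beta=\frac{\pi}{2(n-1)},\qquad u=\exp\Big(\beta\sum_{i=1}^{n-1}(-1)^{i+1}(Y_iX_i^*-X_iY_i^*)\Big).$$
Orthogonality gives $\|u-1\|\le\beta$. Let $\sigma=\gamma_u=\rho_{uR}$. Then
$$u^*\sigma(m)u=\gamma(x_n)\,u^*\,\gamma(x_{n-1})\cdots u^*\,\gamma(x_2)\,u\,\gamma(x_1).$$

Apply this product to $X$, from right to left. After $\gamma(x_i)$ and the factor $u^{\pm1}$ that follows it, the result is $\cos(i\beta)X_i+\sin(i\beta)Y_i$, by induction on $i$. At $i=n-1$ this is $Y_{n-1}$, and $\gamma(x_n)Y_{n-1}=Y$. Hence $u^*\sigma(m)uX=Y$.

Put $v=(p')^*mp$. By (5) and (6),
$$\|\sigma(v)V_1-V_2\|=\|\sigma(m)\sigma(p)V_1-\sigma(p')V_2\|\le4\delta+(4L+2)\beta .$$
Also $\|uR-1\|\le\alpha+\beta$ and $V_j^*\rho(\cdot)V_j=\pi_j$. Choose $\alpha$ small, then $L$ large, then $\ell$ large. All the quantities in (4) become small. ∎

**Remark 5.2.** Let $A_1$ be the unitization of $c_0(S)$ for an uncountable set $S$, and let $A_2=\mathbb C^3$. In any representation, the orbit $A_1\xi$ of a vector is separable. So every cyclic representation of $A_1*A_2$ acts on a separable space, and must kill some minimal projection of $c_0(S)$. Thus $A_1*A_2$ is prime but not primitive. The first example of such a C\*-algebra is due to Weaver [We].

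## 6. Groups acting on trees

### 6.1. Geometry

For a countable tree $T$, let $\overline T$ be the set of its vertices and ends. Each edge divides $\overline T$ into two *half-trees*. The half-trees generate a compact metrizable topology [BrO, §5.2], in which each end has a neighbourhood basis of half-trees.

Suppose that $N$ acts minimally on $T$ and that the action is of general type. Then $T$ has no leaves and is not a line. Moreover, any half-tree can be moved into any other by an element of $N$ [LM, Lemma 3.2]. In particular, every half-tree contains two disjoint half-trees, and a translate of every finite subtree.

Stabilizers below are pointwise stabilizers.

**Lemma 6.1.** *Suppose that such an action is faithful. Suppose also that the stabilizers of the finite subtrees containing some segment $P$ satisfy the descending chain condition. Then some segment has trivial stabilizer.*

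*Proof.* By faithfulness and the chain condition, some finite subtree has trivial stabilizer. Enlarge $P$ to a nondegenerate segment with minimal stabilizer. That stabilizer fixes every segment containing $P$, so it fixes a half-tree. The half-tree contains a translate of the finite subtree, so the stabilizer is trivial. ∎

Now assume the hypotheses of Theorem C. Subdivide $T$, so that there are no inversions. The kernel of the action is a finite normal subgroup of $N$, hence trivial by hypothesis 1. By Lemma 6.1, some nondegenerate segment has trivial stabilizer.

Put $Q=G/N$. The group $G$ acts without inversions on the induced forest
$$G\times_NT=\bigsqcup_{x\in Q}T_x,\qquad kT_x=T_{kx}.$$
The setwise stabilizer of each component $T_x$ is $N$, and its action on $T_x$ has all the properties above. Fix vertices $o_x\in T_x$. Let $N$ act diagonally on the compact metrizable space $\prod_x\overline T_x$.

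Call a point $z$ of this product *regular* if:

- **(a)** each $z_x$ is an end, and the ray from $o_x$ to $z_x$ contains segments with trivial stabilizer arbitrarily far from $o_x$;
- **(b)** $kz_x\ne z_{kx}$ for all $x\in Q$ and $k\in G\setminus\{1\}$.

**Lemma 6.2.** *Every nonempty closed $N$-invariant set $Z\subset\prod_x\overline T_x$ contains a regular point.*

*Proof.* We may assume that $Z$ is minimal. Call a subset of $\overline T_x$ *thin* if every half-tree contains a half-tree disjoint from it. Translates and finite unions of thin sets are thin.

The projection of $Z$ to $\overline T_x$ meets every half-tree. Also, finitely many translates of any nonempty open $U\subset Z$ cover $Z$. It follows that
$$\text{no nonempty open }U\subset Z\text{ has thin projection to }\overline T_x.\tag{7}$$

*Condition (a).* Let $B_{x,m}$ be the set of $\zeta\in\overline T_x$ such that the geodesic from $o_x$ to $\zeta$ contains no segment with trivial stabilizer beyond its first $m$ edges. This set is closed. We show that it is thin.

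Given a half-tree $D$, shrink it so that its distance from $o_x$ exceeds $m$. Take an oriented segment $P$ with trivial stabilizer, and move into $D$ the half-tree that the first edge of $P$ points into. The half-tree beyond the translated segment lies in $D$ and misses $B_{x,m}$.

By (7), condition (a) therefore holds on a dense $G_\delta$ subset of $Z$.

*Condition (b).* First we show that the fixed set in $\overline T_x$ of any $c\in N\setminus\{1\}$ is thin. Otherwise, by continuity, $c$ fixes every end of some half-tree $D$. It then fixes at least three ends, so it is elliptic, and it fixes pointwise every line joining two ends of $D$. Take disjoint half-trees $D_1,D_2\subset D$. The lines from $D_1$ to $D_2$ cover the vertices of $D_1$. But $D_1$ contains a segment with trivial stabilizer, a contradiction.

Now suppose that the closed set $\{z\in Z:kz_x=z_{kx}\}$ contains a nonempty open set $U$. For $n\in N$ and $z\in U\cap n^{-1}U$,
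$$knz_x=nz_{kx}=nkz_x .$$
So $k^{-1}n^{-1}kn\in N$ fixes the projection of $U\cap n^{-1}U$ to $\overline T_x$. By (7), $n$ commutes with $k$ whenever $U\cap n^{-1}U\neq\emptyset$.

Write $Z=f_1U\cup\dots\cup f_dU$ with $f_i\in N$, and fix $z\in U$. For every $n\in N$, some $f_i^{-1}nz$ lies in $U$, and then $f_i^{-1}n$ commutes with $k$. So $C_N(k)$ has finite index in $N$, and $k=1$ by hypothesis 1.

Baire's theorem now gives a regular point. ∎

**Lemma 6.3.** *Let $\Lambda\subset Q$ be finite and $L\ge1$. There is $C\ge L$ such that, for every $\ell\geq 1$, some $g\in N$ has the following properties.*

*For $x\in\Lambda$, let $F_{2,x}$ be the set of the first $L$ edges of $[o_x,go_x]$, and $F_{1,x}$ the set of its last $L$ edges. Let $J_x$ be the set of edges that remain after deleting its first $C$ and last $C$ edges. Then $|J_x|\ge\ell$. Moreover, with edges regarded as unoriented,*
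$$kJ_x\cap J_y\ne\emptyset\ \Longrightarrow\ kF_{j,x}\cap F_{j,y}=\emptyset\tag{8}$$
*for all $k\in G\setminus\{1\}$, $x,y\in\Lambda$ and $j=1,2$.*

*Proof.* Let $\mathbf o=(o_x)$. By Lemma 6.2, there are $h_n\in N$ such that $h_n\mathbf o$ converges to a regular point $z$. Passing to a subsequence, assume that $h_n^{-1}\mathbf o\to w$. Let $z'$ be a regular point in $\overline{Nw}$.

Let $e_{x,1},e_{x,2},\dots$ be the edges of the ray from $o_x$ to $z_x$. Fix $x,y\in\Lambda$ and $i,i'\le L$. Consider the set of $k\in G$ that satisfy
$$ke_{x,i+d}=e_{y,i'+d}\qquad(0\le d\le m).\tag{9}$$
This set decreases with $m$, and by (a) it eventually has at most one element. An element belonging to it for all $m$ is $1$, by (b).

So there is $m$ such that (9) forces $k=1$, for all of the finitely many choices of $x,y,i,i'$. Enlarge $m$ so that the same holds for $z'$, and put $C=L+m$.

Let $O$ be the open set of points $\zeta$ such that, for each $x\in\Lambda$, the geodesics from $o_x$ to $\zeta_x$ and to $z_x$ share their first $C$ edges. Define $O'$ in the same way from $z'$. Choose $f\in N$ with $fw\in O'$, and put $g_n=h_nf^{-1}$.

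Then $g_n^{-1}\mathbf o\in O'$ for large $n$. The vertex $g_no_x$ stays at bounded distance from $h_no_x$, so it also converges to the end $z_x$. Hence for large $n$, the element $g=g_n$ satisfies $g\mathbf o\in O$, $g^{-1}\mathbf o\in O'$ and $|J_x|\ge\ell$.

Suppose that $k$ maps an edge of $F_{2,x}$ into $F_{2,y}$ and an edge of $J_x$ into $J_y$. Then it maps the segment between these two edges into $[o_y,go_y]$, preserving the order. This gives an instance of (9), so $k=1$.

For $j=1$, apply the same argument to $g^{-1}kg$ and the segments $[o_x,g^{-1}o_x]$. ∎

### 6.2. The deformation

**Proposition 6.4.** *Under the hypotheses of Theorem C, $C^*(G)$ has the switching property.*

*Proof.* Let $\mathcal E$ be the set of unoriented edges of the forest. Put
$$\mathcal H=\bigoplus_{j=1,2}H\otimes\big(\ell^2Q\oplus\ell^2\mathcal E\big).$$
Let $\rho$ act on the $j$-th summand as $\pi_j$ tensored with the permutation representation. Let $V_{j,x}\xi=\xi\otimes\delta_x$ and $W_{j,e}\xi=\xi\otimes\delta_e$, both in the $j$-th summand. Grouping $\delta_x$ with the edges of $T_x$ gives a decomposition $\mathcal H=\bigoplus_x\mathcal H_x$ with $\rho(k)\mathcal H_x=\mathcal H_{kx}$.

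A *connection* assigns to each oriented edge $e$ of each $T_x$ a unitary $u_e$ on $\mathcal H_x$, such that
$$u_{\bar e}=u_e^*,\qquad\rho(k)u_e\rho(k)^*=u_{ke}.$$
For the geodesic $e_1,\dots,e_n$ from $a$ to $b$, put $u(a,b)=u_{e_1}\cdots u_{e_n}$. Since each component is a tree, $u(a,b)u(b,c)=u(a,c)$. It follows that
$$\sigma(k)|_{\mathcal H_x}=u(o_{kx},ko_x)\,\rho(k)|_{\mathcal H_x}\tag{10}$$
defines a unitary representation of $G$.

**Step 1: a first connection.** Fix a $G$-invariant orientation, and write $\operatorname{sgn}(e)=\pm1$ accordingly. For small $\alpha>0$ and $e$ in $T_x$, put
$$R_e=\exp\Big(\alpha\operatorname{sgn}(e)\sum_j(W_{j,e}V_{j,x}^*-V_{j,x}W_{j,e}^*)\Big).$$
This is a connection.

Take $\Lambda,L,C,\ell,g$ as in Lemma 6.3, and put $\delta=\cos^L\alpha$. For $x\in\Lambda$, let $a_x$ and $b_x$ be the vertices of $[o_x,go_x]$ at distance $L$ from $o_x$ and from $go_x$, respectively. Multiplying out $L$ rotations gives
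$$R(b_x,go_x)\rho(g)V_{1,x}=\delta V_{1,x}\pi_1(g)+\sqrt{1-\delta^2}\,X_x,$$
$$R(a_x,o_x)V_{2,x}=\delta V_{2,x}+\sqrt{1-\delta^2}\,Y_x .$$
Here $X_x$ is an isometry into $H\otimes\ell^2F_{1,x}$ in the first summand, and $Y_x$ is an isometry into $H\otimes\ell^2F_{2,x}$ in the second. The two left-hand sides are within $2\delta$ of $X_x$ and $Y_x$, respectively.

**Step 2: a slow rotation along $J_x$.** Orient $J_x$ from $o_x$ towards $go_x$, and put
$$D_x=\frac{\pi}{2|J_x|}\,(Y_xX_x^*-X_xY_x^*).$$
For an oriented edge $e$, define
$$S_e=\sum_{(k,x):\,e\in kJ_x}\rho(k)D_x\rho(k)^*-\sum_{(k,x):\,\bar e\in kJ_x}\rho(k)D_x\rho(k)^*,$$
where $(k,x)$ ranges over $G\times\Lambda$.

The term indexed by $(k,x)$ is supported on $kF_{1,x}$ in the first summand and on $kF_{2,x}$ in the second. By (8), the supports of distinct terms are mutually orthogonal. So the sums converge strongly, and $S_e$ is skew-adjoint with
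$$\|S_e\|\le\beta:=\pi/(2\ell).$$

By construction, $S_{\bar e}=-S_e$ and $\rho(k)S_e\rho(k)^*=S_{ke}$. None of the supports contains the edge $e$, so $S_e$ commutes with $R_e$. Hence $u_e=R_e\exp(S_e)$ is a connection. Let $\sigma$ be given by (10).

For $x\in\Lambda$, we have $\sigma(g)V_{1,x}=u(o_x,go_x)\rho(g)V_{1,x}$. To estimate this product, note three facts.

- Replacing $u_e$ by $R_e$ on the $2C$ edges outside $J_x$ changes the product by at most $2C\beta$.
- For $e$ in $[a_x,b_x]$, the unitary $R_e$ is the identity on the ranges of $X_x$ and $Y_x$.
- For $e\in J_x$, the operator $S_e$ agrees with $D_x$ on those ranges. So the product over $J_x$ carries $X_x$ exactly to $Y_x$.

Together with Step 1, these give
$$\|\sigma(g)V_{1,x}-V_{2,x}\|\le4\delta+2C\beta .$$

**Step 3: averaging over $\Lambda$.** Put $V_j=|\Lambda|^{-1/2}\sum_{x\in\Lambda}V_{j,x}$. The spaces $\mathcal H_x$ are orthogonal and are preserved by $\sigma(g)$, so
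$$\|\sigma(g)V_1-V_2\|\le4\delta+2C\beta .$$
For $k\in G$, formula (10) gives
$$\|V_j^*\sigma(k)V_j-\pi_j(k)\|\le\Big(1-\frac{|k\Lambda\cap\Lambda|}{|\Lambda|}\Big)+(\alpha+\beta)\max_{x\in\Lambda}d(o_{kx},ko_x).$$

Given a finite set $F\subset G$, first choose $\Lambda$ to be a sufficiently invariant Følner set in $Q$. Then choose $\alpha$ small, then $L$ large (which determines $C$), and finally $\ell$ large. All the quantities in (4) become small, with $v=g$. ∎

Propositions 4.1, 5.1 and 6.4 prove Theorems B, C and D. The last assertion of Theorem D uses $C^*(G_1\times G_2)=C^*(G_1)\otimes_{\max}C^*(G_2)$.

## 7. Proof of Corollary E

Hypothesis 2 of Theorem C passes to subgroups of finite index. So if $G$ is ICC and some finite index subgroup satisfies hypothesis 2, we can take $N$ to be its normal core. Then $C^*(G)$ has the switching property.

**Lemma 7.1.** *Every acylindrically hyperbolic subgroup $N$ of a finitely generated right-angled Artin group $\Gamma$ satisfies hypothesis 2 of Theorem C.*

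This is essentially contained in Minasyan–Osin [MO]. We deduce it from two facts found there:

- any two nontrivial normal subgroups of $N$ intersect nontrivially [MO, Corollary 2.14];
- intersections of parabolic subgroups of $\Gamma$ are parabolic, and chains of parabolic subgroups have bounded length [MO, §6].

*Proof.* Each standard generator $v$ is the stable letter of an HNN splitting of $\Gamma$. Its Bass–Serre tree $T_v$ has parabolic stabilizers. Every nontrivial element of $\Gamma$ is hyperbolic on some $T_v$: take a generator $v$ that occurs in a shortest conjugate.

Consider the minimal $N$-invariant subtrees of those $T_v$ on which $N$ has a hyperbolic element. The kernels of these finitely many actions have trivial intersection. Hence $N$ acts faithfully on one such subtree $T$.

Suppose that this action is not of general type. Then a subgroup $N'$ of index at most two fixes an end. The elliptic elements of $N'$ form a normal subgroup with cyclic quotient, and this subgroup is an increasing union of stabilizers of rays. By the chain condition it fixes a ray. Being normal, it then fixes all of $T$, so it is trivial. Thus $N'$ is cyclic, a contradiction.

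So the action is of general type, and Lemma 6.1 applies. ∎

**Proof of Corollary E.** The ICC condition is necessary by [Mu]. Conversely, let $G$ be a nontrivial ICC group in one of the three classes.

*Class 1.* Write $G$ as the direct product of its irreducible factors. Each factor is ICC, so it is not cyclic, finite or affine. Each factor is therefore acylindrically hyperbolic. For right-angled Artin groups this is [MO, Corollary 2.13]. For Coxeter groups it follows from the existence of rank one isometries [CF], together with [Os2].

Coxeter groups virtually embed in finitely generated right-angled Artin groups [HW2]. By Lemma 7.1, the C\*-algebra of each factor has the switching property. Now apply Proposition 4.1.

*Class 2.* The group $G$ is nonelementary hyperbolic. It virtually embeds in a finitely generated right-angled Artin group, by Agol [Ag] and Haglund–Wise [HW1]. Apply Lemma 7.1 and Theorem C.

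*Class 3.* Let $G_0\le G$ be the orientation subgroup. It has index at most two, so it is ICC. If $G_0$ is a nontrivial free product, then it is not infinite dihedral, and its Bass–Serre tree satisfies hypothesis 2.

Otherwise $G_0$ is the fundamental group of a closed orientable prime manifold. This manifold is not Seifert fibred, because $G_0$ is ICC. By geometrization and [WZ, Lemma 2.4], one of the following holds.

- The manifold is hyperbolic. Then $G_0$ belongs to class 2 [BW], so a finite index subgroup satisfies hypothesis 2.
- The manifold is finitely covered by a torus bundle. Then $G$ is amenable, and [Mu] applies.
- The JSJ splitting is nontrivial and acylindrical. As $G_0$ is not virtually cyclic, the action is of general type [Os2, Theorem 1.1], and hypothesis 2 holds.

In every case $C^*(G)$ is primitive. ∎

## 8. What remains open

These results do not characterize all groups with a primitive full C\*-algebra. In particular, I do not know whether $C^*(G)$ is primitive for every ICC group with the Haagerup property. I also do not know whether $C^*(G)$ has the switching property for every ICC group in Theorem A. If it does, Theorem D extends to all finite products of such groups.
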